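\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclareMathOperator{\dv}{div}
\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Av}{\mathcal{A}_\tau}
\newcommand{\WW}{\mathbb{W}}
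\newcommand{\Uad}{\mathcal{U}_{\mathrm{ad}}}
\newcommand{\Vad}{\mathcal{V}_{\mathrm{ad}}}
\newcommand{\io}{\int_\Omega}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}

\begin{document}

\begin{center}
{\LARGE\bfseries Optimal distributed control for a non-local tumour growth model
with chemotaxis, with and without viscosity\par}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We derive first-order necessary optimality conditions for a non-local Cahn--Hilliard
tumour model with chemotaxis, in two and three dimensions, for regular and singular
potentials and every viscosity $\tau\ge0$.
For $\tau>0$ we prove well-posedness, strict separation and differentiability of the
control-to-state operator under box constraints alone. The mobilities may depend on the
phase variable, the proliferation function may vanish, and the chemotaxis coefficient is
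arbitrary. For singular potentials, our condition on the source terms is necessary and
sufficient for global separated solutions to exist for all data.
For $\tau=0$ and constant mobilities, we construct a unique global strong solution and
obtain the optimality conditions without a separation property. In this case they were
previously known for regular potentials without chemotaxis.
\end{abstract}

\section{Introduction}

Phase-field models describe a tumour and the surrounding tissue as a mixture, and
therapies enter them as source terms. We consider the following non-local version of the
model of Hawkins-Daarud, van der Zee and Oden \cite{HZO}, in the form studied by Fornoni
\cite{F1}:
\begin{alignat}{2}
&\phi_t=\dv(m(\phi)\nabla\mu)+P(\phi)(\sigma+\chi(1-\phi)-\mu)-h(\phi)u
 &\quad&\text{in }Q,\label{s1}\\
&\mu=\tau\phi_t+AF'(\phi)+Ba\phi-BJ*\phi-\chi\sigma&&\text{in }Q,\\
&\sigma_t=\dv\big(n(\phi)\nabla(\sigma-\chi\phi)\big)-P(\phi)(\sigma+\chi(1-\phi)-\mu)+v
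 &&\text{in }Q,\\
&\partial_{\mathbf n}\mu=\partial_{\mathbf n}(\sigma-\chi\phi)=0
 &&\text{on }\partial\Omega\times(0,T),\\
&\phi(0)=\phi_0,\qquad\sigma(0)=\sigma_0&&\text{in }\Omega.\label{s5}
\end{alignat}
Here $\Omega\subset\R^N$, $N=2,3$, and $Q=\Omega\times(0,T)$. The phase variable $\phi$
is close to $1$ in the tumour and to $-1$ in healthy tissue, $\mu$ is the chemical
potential, and $\sigma$ is a nutrient. The convolution is taken over $\Omega$, and
$a=J*1$. The constants $\tau\ge0$ and $\chi\ge0$ measure viscosity and chemotaxis, and
$m,n$ are mobilities. The main examples of potentials are
\[
F_{\rm reg}(s)=\tfrac14(1-s^2)^2,\qquad
F_{\log}(s)=\tfrac{\theta_1}2\big[(1+s)\log(1+s)+(1-s)\log(1-s)\big]-\tfrac{\theta_0}2s^2,
\]
with $0<\theta_1<\theta_0$. The controls $u$ and $v$ model radiotherapy and chemotherapy.
Proliferation and radiotherapy should act on the tumour only, so a natural choice on
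$[-1,1]$ is $P(s)=h(s)=(1+s)/2$. The control problem is the following.

\medskip
\noindent(CP) \emph{Minimise}
\begin{align*}
\mathcal J(\phi,\sigma,u,v)&=\frac{\alpha_\Omega}2\io\abs{\phi(T)-\phi_\Omega}^2
+\frac{\alpha_Q}2\int_Q\abs{\phi-\phi_Q}^2+\frac{\alpha_u}2\int_Q u^2\\
&\quad+\frac{\beta_\Omega}2\io\abs{\sigma(T)-\sigma_\Omega}^2
+\frac{\beta_Q}2\int_Q\abs{\sigma-\sigma_Q}^2+\frac{\beta_v}2\int_Q v^2
\end{align*}
\emph{subject to \eqref{s1}--\eqref{s5} and to}
\begin{align*}
u\in\Uad&:=\{u\in L^\infty(Q):u_{\min}\le u\le u_{\max},\
\norm u_{H^1(0,T;L^2(\Omega))}\le M\},\\
v\in\Vad&:=\{v\in L^\infty(Q):v_{\min}\le v\le v_{\max}\}.
\end{align*}
We allow $M=\infty$, which means that no time regularity is required of $u$.

\medskip
For $\tau=0$, weak solutions were constructed in \cite{FLR}, and strong solutions with
degenerate mobility and $\chi=0$ in \cite{FLS}. A model with another reaction term and a
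further relaxation is studied in \cite{SS,RSS}. The closest works are \cite{F1,F2}.
In \cite{F1}, the optimality conditions for (CP) are proved when
\begin{equation}\label{old}
\tau>0,\qquad M<\infty,\qquad \inf P>0,\qquad \inf(AF''+Ba)>\chi^2,\qquad m,n\text{ constant}.
\end{equation}
The restriction $M<\infty$ is described there as unavoidable, and it prevents a pointwise
formula for the optimal radiotherapy. The same restrictions appear in the non-local
control problem of \cite{DRST}. The paper \cite{F2} treats $\tau=0$ and $M=\infty$, but
its global strong solutions and optimality conditions require $\chi=0$ and a regular
potential. As explained there, cross-diffusion obstructs the Alikakos--Moser iteration,
and the separation proof of \cite{Po} does not readily extend to reaction terms.

Our main result is Theorem \ref{thm:main}. For $\tau>0$, it removes the other four
conditions in \eqref{old} simultaneously, and it needs only a locally integrable kernel.
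Positivity of $P$ is replaced by a sign condition, which is sharp for singular potentials
(Proposition \ref{prop:sharp}).

For $\tau=0$, the theorem covers chemotaxis, singular potentials and vanishing
proliferation. Here we keep the last two conditions in \eqref{old}. We allow $M=\infty$
for polynomial potentials, and for $F_{\log}$ when $h(\pm1)=0$. The first adjoint equation
holds in a renormalised sense. It holds in the usual sense for polynomial potentials, and
for $F_{\log}$ when $N=2$. We do not prove separation or differentiability for $\tau=0$;
Remark \ref{rem:open} lists what remains open.

For $\tau>0$ we view the phase equation as an ordinary differential equation in
$C(\overline\Omega)$, as Novick-Cohen and Pego \cite{NP} did for a viscous diffusion
equation. Separation is deduced from a bound on $\mu$, as in \cite{SS,F1}. The difference
is that we obtain this bound from a strict elliptic maximum principle and an estimate of
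the tumour mass, so that $u$ is never differentiated. For $\tau=0$ we use vanishing
viscosity and Barbu's adapted cost functional \cite{Ba}, in the spirit of
\cite{CGS,RSS,DRST}. The key adjoint estimate groups the reaction term with the diffusion,
and then needs no upper bound on $F''$. Uniqueness of the state follows from the
associated dual norm. Solution-dependent dual norms were used for variable mobilities
in \cite{BB}.

Section \ref{sec:pre} contains notation and hypotheses. Section \ref{sec:wp} treats the
state system. In Section \ref{sec:oc} we prove that optimal controls exist, study the
linearised and adjoint systems, and derive the optimality conditions.

\section{Preliminaries}\label{sec:pre}

Let $\Omega$ be bounded, connected and of class $C^2$. We set
\[
H=L^2(\Omega),\quad V=H^1(\Omega),\quad
W=\{\zeta\in H^2(\Omega):\partial_{\mathbf n}\zeta=0\},\quad \cC=C(\overline\Omega),
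\]
and $W^{-1,6}=(W^{1,6/5}(\Omega))^*$. The norms of $H$, $L^p(\Omega)$ and $V^*$ are
$\norm\cdot$, $\norm\cdot_p$ and $\norm\cdot_*$. We write $(\cdot,\cdot)$ for the scalar
product of $H$ and the dualities extending it, and $[\zeta]$ for the mean of $\zeta$ over
$\Omega$. We abbreviate $L^p(0,T;X)$ to $L^p(X)$, and similarly for other spaces. The
symbol $\dv\mathbf g$ denotes the functional $\zeta\mapsto-\io\mathbf g\cdot\nabla\zeta$,
so that it includes the no-flux condition. Put
\[
\WW=\{\zeta\in W^{1,6}(W^{-1,6})\cap L^6(W^{1,6}):\zeta(0)=0\}.
\]
Since $6>N+2$, we have $\WW\hookrightarrow C(\overline Q)$. We use the following standard
facts, in which $\kappa$ is measurable and lies between two positive constants.
\begin{enumerate}[label=(L\arabic*)]
\item\label{L1} If $\kappa\in\cC$ and $1\le c\in L^\infty(\Omega)$, then
$c-\dv(\kappa\nabla\cdot):W^{1,6}\to W^{-1,6}$ is an isomorphism. If
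$\kappa\in C(\overline Q)$, so is $\partial_t-\dv(\kappa\nabla\cdot):\WW\to L^6(W^{-1,6})$.
See \cite{BW1,BW2}.
\item\label{L2} If $\zeta\in V$ and $-\dv(\kappa\nabla\zeta)\le g\in H$, then
$\sup\zeta\le C(\norm\zeta+\norm g)$. In case of equality, a H\"older norm of
$\zeta-[\zeta]$ is bounded by $C\norm g$. See \cite{St,Ni}.
\item\label{L3} If $\zeta_t-\dv(\kappa\nabla\zeta)=g$, then for $j=2,\infty$
\[
\norm{\zeta(t)}_\infty\le\norm{\zeta(0)}_\infty+C\int_0^t(t-s)^{-N/(2j)}\norm{g(s)}_j\,ds .
\]
For bounded data, $\zeta$ satisfies a H\"older estimate on each
$\overline\Omega\times[\eps,T]$. See \cite{LSU,Da}.
\item\label{L4} The Neumann heat semigroup satisfies
$\norm{\Delta e^{t\Delta}g}_\infty\le Ct^{-1}\norm g_\infty$ for $0<t\le T$, and
$g\mapsto\Delta\int_0^te^{(t-s)\Delta}g(s)\,ds$ has norm at most $1$ on $L^2(Q)$.
See \cite{Ou}; the second fact is the usual energy estimate.
\end{enumerate}
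The constants in \ref{L2} and \ref{L3} depend on $\kappa$ only through its bounds.

Let $I=(-l,l)$ with $l\in(0,\infty]$. Our hypotheses are as follows.
\begin{enumerate}[label=\textbf{A\arabic*.},ref=\textbf{A\arabic*}]
\item\label{A1} $A,B>0$, $\chi\ge0$, and $J\in L^1_{\rm loc}(\R^N)$ is even.
\item $F\in C^2(I)$ and $F''$ is bounded below. If $l<\infty$, then $F$ is bounded and
$F'(s)\to\pm\infty$ as $s\to\pm l$.
\item\label{A3} $P,h,m,n\in C^1(\overline I)$ are bounded with bounded derivatives,
$P\ge0$, and $\inf m,\inf n>0$.
\item\label{A4} There are $P_0,C>0$ such that $-h(s)F'(s)\le C(1+s^2+\abs{F(s)})$
whenever $P(s)<P_0$.
\item\label{A5} $\phi_0\in\cC$ takes values in $I$. The function
$w_0:=\sigma_0+\chi(1-\phi_0)$ is bounded, and belongs to $W^{1,6}(\Omega)$ if $n$ is
not constant.
\item\label{A6} $0\le u\le M'$ and $\abs v\le M'$ in $Q$, for a constant $M'$.
\end{enumerate}
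Fix $\lambda\ge0$ with $AF''+\lambda\ge1$, and define
\begin{gather*}
w=\sigma+\chi(1-\phi),\qquad K\phi=BJ*\phi,\qquad \gamma=AF''(\phi)+Ba-\chi^2,\\
f(s)=A(F'(s)-F'(0))+\lambda s,\qquad
\cG\phi=(Ba-\chi^2-\lambda)\phi-K\phi+\chi^2+AF'(0).
\end{gather*}
Then $f:I\to\R$ is an increasing bijection with $f(0)=0$. By continuity of translations
in $L^1$, the operator $K$ maps bounded sets of $L^\infty(\Omega)$ to equicontinuous sets.
In particular $a\in\cC$, and $\cG$ is a bounded affine map on $\cC$ and on each
$L^p(\Omega)$. Omitting the argument $\phi$ of $P,h,m,n$, the system becomes
\begin{align}
\phi_t-\dv(m\nabla\mu)&=P(w-\mu)-hu,\label{e1}\\
\mu&=\tau\phi_t+f(\phi)+\cG\phi-\chi w,\label{e2}\\
w_t+\chi\phi_t-\dv(n\nabla w)&=-P(w-\mu)+v.\label{e3}
\end{align}

\begin{remark}
Hypothesis \ref{A4} holds if $\inf P>0$, or if $l=\infty$ and $F$ is a polynomial. If
$l<\infty$, then $f$ is monotone and integrable, so $(l-\abs s)f(s)\to0$ as
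$\abs s\to l$. As $h$ is Lipschitz, \ref{A4} is then equivalent to
\begin{equation}\label{ends}
P(e)>0\quad\text{or}\quad e\,h(e)\ge0,\qquad\text{for each }e\in\{-l,l\}.
\end{equation}
This includes $l=1$ with $P(s)=h(s)=(1+s)/2$.
\end{remark}

Constants $C$ depend on the controls only through $M'$, and in the non-viscous analysis
also through $M$.

\section{Strong well-posedness}\label{sec:wp}

\subsection{The viscous system}

Let $\mathcal O$ be the open set of functions in $C(\overline Q)$ with values in $I$. Set
$w^\flat(t)=e^{nt\Delta}w_0$ if $n$ is constant, and $w^\flat(t)=w_0$ otherwise. In both
cases $w^\flat\in L^\infty(\cC)\cap L^2(V)\cap H^1(V^*)$. In this subsection constants may
depend on $\tau$.

\begin{theorem}\label{thm:visc}
Let $\tau>0$ and assume \ref{A1}--\ref{A6}. Then \eqref{s1}--\eqref{s5} has a unique
solution with
\begin{equation}\label{class}
\phi\in\mathcal O\cap W^{1,6}(\cC),\qquad\mu\in L^6(W^{1,6}),\qquad w-w^\flat\in\WW .
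\end{equation}
There are $s^*\in(0,l)$ and $C>0$, common to all controls satisfying \ref{A6}, such that
\begin{equation}\label{sep}
\abs\phi\le s^*,\qquad\abs{\phi_t}+\abs\mu+\abs w\le C\qquad\text{a.e. in }Q .
\end{equation}
\end{theorem}

We first record a strict maximum principle, proved with Moser's logarithmic test function.

\begin{lemma}\label{lem:max}
Let $1\le c\in L^\infty(\Omega)$ and $\delta>0$. There is $\eps_0\in(0,1)$, depending only
on $\delta$, $\Omega$ and the bounds of $\kappa$, with the following property. Suppose that
$c\zeta-\dv(\kappa\nabla\zeta)=g\in L^\infty(\Omega)$, that $g\le X$ for a constant
$X\ge0$, and that $g\le0$ on a set $E$ with $\abs E\ge\delta$. Then $\zeta\le(1-\eps_0)X$.
\end{lemma}

\begin{proof}
Solve $e-\dv(\kappa\nabla e)=\mathbf 1_E$. Then $0\le e\le1$ and $\io e=\abs E$, and
comparison gives $\zeta\le X(1-e)$. For $0<\eps\le1$, the function $L=-\log(e+\eps)$
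satisfies
\[
-\dv(\kappa\nabla L)+\kappa\abs{\nabla L}^2=\frac{e-\mathbf 1_E}{e+\eps}\le1 .
\]
Integration gives $\norm{\nabla L}\le C$. The set $\{e\ge\delta/(2\abs\Omega)\}$ has
measure at least $\delta/2$, and $\abs L\le C$ there. Hence $\norm L\le C$ by Poincar\'e's
inequality, and $L\le C$ by \ref{L2}. Letting $\eps\to0$ bounds $e$ from below.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:visc}]
\emph{Step 1: local solutions.} For $(\phi,u,v)\in\mathcal O\times L^6(Q)^2$, put
$z=f(\phi)+\cG\phi-\chi w$ and consider the linear system for $(\mu,w)$
\begin{align}
(1+\tau P)\mu-\tau\dv(m\nabla\mu)&=z+\tau(Pw-hu),\label{ell}\\
w_t-\dv(n\nabla w)&=-\chi(\mu-z)/\tau-P(w-\mu)+v,\qquad w-w^\flat\in\WW.\label{par}
\end{align}
By \ref{L1}, equation \eqref{ell} gives $\mu(t)\in W^{1,6}$ as a bounded affine function
of $(w(t),u(t))\in\cC\times L^6(\Omega)$. The operator in \eqref{par} is then the
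isomorphism in \ref{L1}, plus a term which acts pointwise in time and is bounded on $\cC$.
On an interval of length $\eps$ this term has norm $O(\eps^{1/6})$. So \eqref{par} is
uniquely solvable on successive intervals of fixed length.

Operator inversion is smooth, and the superposition operators involved are $C^1$ on
$\mathcal O$. Therefore $\mu\in L^6(W^{1,6})$, $w-w^\flat\in\WW$ and
$\Phi:=(\mu-z)/\tau\in L^6(\cC)$ are $C^1$ functions of $(\phi,u,v)$. They are causal:
their restrictions to $(0,t)$ depend only on those of $(\phi,u,v)$. The state system is
equivalent to
\begin{equation}\label{fix}
\phi=\mathcal K(\phi,u,v),\qquad\mathcal K(\phi,u,v)(t):=\phi_0+\int_0^t\Phi(\phi,u,v)\,ds .
\end{equation}
Suppose that a solution is known on $[0,t_0]$, $t_0\ge0$, and extend it as a constant in
time. On a small closed ball around this extension, $\Phi$ is Lipschitz in $\phi$.
Consider the functions in this ball which agree with the solution up to $t_0$ and are
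constant in time after $t_0+\eps$. For small $\eps$, the map $\mathcal K$, stopped at
$t_0+\eps$, preserves this set and has Lipschitz constant $C\eps^{5/6}$. Thus there is a
unique maximal solution, say on $[0,T_*)$. It suffices to prove \eqref{sep} on this
interval, since $\phi$ then extends to $T_*$ with values in $I$.

\emph{Step 2: energy.} Let $\hat f(s)=\int_0^sf\ge0$ and
\begin{align*}
\mathcal E&=\io\hat f(\phi)+\tfrac12(\cG\phi+\cG0,\phi)+\tfrac12\norm w^2,\\
\cD&=\tau\norm{\phi_t}^2+\io\big(m\abs{\nabla\mu}^2+n\abs{\nabla w}^2+P(w-\mu)^2\big).
\end{align*}
Testing \eqref{e1} by $\mu$ and \eqref{e3} by $w$ gives $\mathcal E'+\cD=-(hu,\mu)+(v,w)$.
Where $P\ge P_0$, we have $-hu\mu\le\frac12P(w-\mu)^2+C(1+w^2)$. Where $P<P_0$,
\eqref{e2}, \ref{A4} and $u\ge0$ give
\[
-hu\mu\le\tfrac\tau2\phi_t^2+C\big(1+\tau+\hat f(\phi)+\phi^2+\abs{\cG\phi}+\abs w\big).
\]
Hence, with $C$ independent of $\tau$,
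\begin{equation}\label{en0}
\mathcal E'+\tfrac12\cD\le C\Big(1+\tau+\io\hat f(\phi)+\norm\phi^2+\norm w^2\Big).
\end{equation}
Add $\Lambda\norm\phi^2$ to $\mathcal E$, with $\Lambda$ large. Its derivative is at most
$\frac\tau4\norm{\phi_t}^2+C\norm\phi^2$, so Gronwall's lemma yields
\begin{equation}\label{en}
\sup_t\big(\norm\phi+\norm w\big)+\int\cD\,dt\le C .
\end{equation}

\emph{Step 3: mass.} We claim that there are $s_*\in(0,l)$ and $\delta>0$ with
\begin{equation}\label{mass}
\abs{\{\phi(t)\le s_*\}}\ge\delta,\qquad\abs{\{\phi(t)\ge-s_*\}}\ge\delta
\qquad\text{for all }t .
\end{equation}
For $l=\infty$ this follows from \eqref{en}. For $l<\infty$, set
\[
\psi=l+\phi,\qquad\nu=\io\psi,\qquad\Pi(s)=\int_{-l}^sP,\qquad
Y=\io\big(\psi+\tau\Pi(\phi)\big),
\]
so that $\nu\le Y\le(1+C\tau)\nu$. The second inequality in \eqref{mass} follows from a
positive lower bound on $\nu$. The first is proved in the same way, using $l-\phi$.

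Integrating \eqref{e1} and using \eqref{e2}, we find
\[
Y'=\io P\big((1+\chi)w-\cG\phi-f(\phi)\big)-\io hu .
\]
Now $P\le P(-l)+C\psi$ and $h\le h(-l)_++C\psi$. By \eqref{en},
\[
Y'\ge\Big\{\io Pf(\phi)_--C\big(P(-l)+h(-l)_+\big)\Big\}
-C\io\psi(1+\abs w)-\io Pf(\phi)_+ .
\]
If $P(-l)=0$, the expression in braces is non-negative by \eqref{ends}. If $P(-l)>0$, it
is non-negative for small $\nu$, because $\psi\le2\nu/\abs\Omega$ on half of $\Omega$ and
$f(s)\to-\infty$ as $s\to-l$. Thus there is $\nu_0\in(0,l\abs\Omega/2]$ such that
\begin{equation}\label{Y}
Y'\ge-C\io\psi(1+\abs w)-\io Pf(\phi)_+\qquad\text{whenever }\nu\le\nu_0 .
\end{equation}

Let $k=1+\norm{\phi_t}+\norm{P(w-\mu)}+\norm w_\infty$. It is bounded in $L^2(0,T_*)$ by
\eqref{en} and \ref{L3}. By \eqref{e1} and \ref{L2}, the oscillation of $\mu(t)$ is at most
$Ck$. If $\nu\le\nu_0$, then $\phi\le0$ on half of $\Omega$, and there
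$\mu\le\tau\abs{\phi_t}+C+\chi\abs w$. Consequently $\sup\mu\le Ck$, and so
$\tau\phi_t+f(\phi)\le Ck$ throughout $\Omega$. Since $\abs{\{\phi>0\}}\le\nu/l$, the
function $\tilde Y=\io(\psi+\tau\Pi(\min\{\phi,0\}))$ satisfies
\[
\tilde Y'\ge-C\io\psi(1+\abs w)-\int_{\{\phi>0\}}P\big(f(\phi)+\tau\phi_t\big)\ge-Ck\tilde Y
\qquad\text{whenever }\tilde Y\le\nu_0 .
\]
As $\nu\le\tilde Y\le C\nu$ and $\nu(0)>0$, the claim follows.

\emph{Step 4: separation.} Define
\[
X(t)=\sup_{[0,t]}\norm{f(\phi)}_\infty,\qquad
Z(t)=1+\sup_{[0,t]}\big(\norm\phi_\infty+\norm w_\infty\big).
\]
The right-hand side of \eqref{ell} is $f(\phi)-f(s_*)$ plus a function bounded by $CZ$.
Lemma \ref{lem:max}, \eqref{mass} and the maximum principle give
$\mu\le(1-\eps_0)X+CZ$. The same bound holds for $-\mu$. By \eqref{e2},
\[
\abs{\tau\phi_t+f(\phi)}\le(1-\eps_0)X(t)+CZ(t)\qquad\text{in }\overline\Omega\times(0,t).
\]
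For each $x$ this is a scalar differential inequality, and $f$ is increasing. Therefore
\[
X(t)\le\max\{\norm{f(\phi_0)}_\infty,\,(1-\eps_0)X(t)+CZ(t)\}.
\]
It follows that $X\le CZ$, and then $\norm\mu_\infty+\norm{\phi_t}_\infty\le CZ$. Now
\eqref{e3} and \ref{L3} imply $Z(t)\le C+C\int_0^tZ$. Thus $Z$ and $X$ are bounded, which
proves \eqref{sep}.
\end{proof}

\begin{proposition}\label{prop:sharp}
Let $\tau>0$ and $l<\infty$. Assume \ref{A1}--\ref{A3}, and suppose that \ref{A4} fails.
For every constant $u>0$, with $v=0$, there are constant initial data satisfying \ref{A5}
for which no solution of class \eqref{class} exists on $[0,T]$.
\end{proposition}

\begin{proof}
By \eqref{ends} we may suppose $P(-l)=0<h(-l)$; the other endpoint is analogous. Take
$\sigma_0=0$. Since $\cG$ maps constants to constants, the unique local solution is
constant in space. From $(\phi+\sigma)'=-hu$ we see that $w$ is bounded independently of
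$\phi_0$. Moreover,
\[
(1+\tau P)\phi'=P\big((1+\chi)w-\cG\phi-f(\phi)\big)-hu .
\]
The right-hand side tends to $-h(-l)u<0$ as $\phi\to-l$. If $\phi_0$ is close enough to
$-l$, then $\phi$ reaches $-l$ before time $T$.
\end{proof}

\subsection{The non-viscous system}

For $\tau=0$ we add the following hypotheses.
\begin{enumerate}[label=\textbf{B\arabic*.},ref=\textbf{B\arabic*}]
\item\label{B1} $m=n=1$, $J\in W^{1,1}_{\rm loc}(\R^N)$, and
$AF''(s)+Ba(x)-\chi^2\ge c_*>0$ on $I\times\Omega$.
\item $\phi_0,\sigma_0\in V$.
\item\label{B3} Either $M<\infty$, or $h^2F''\le C(1+\abs{F'}^2)$ on $I$.
\end{enumerate}
All of \ref{A1}--\ref{A5} and \ref{B1}--\ref{B3} hold under the assumptions of the
optimality theorem of \cite{F1}. By \ref{B1}, $a$ is Lipschitz and $K:H\to V$ is bounded,
so
\begin{equation}\label{K}
\abs{(K\zeta,\zeta)}\le C\norm\zeta\,\norm\zeta_* .
\end{equation}
Let $\mathcal B$ be the set of controls satisfying \ref{A6} and $\norm u_{H^1(H)}\le M$.
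Define
\[
\Av u=u\quad\text{if }M<\infty,\qquad
(\Av u)(t)=\frac1\tau\int_{(t-\tau)_+}^tu(s)\,ds\quad\text{if }M=\infty .
\]
This operator preserves \ref{A6}. Both $\Av$ and its adjoint tend strongly to the identity
on $L^2(Q)$. If $M=\infty$, then $\tau\abs{\partial_t\Av u}\le M'$.

\begin{theorem}\label{thm:zero}
Assume \ref{A1}--\ref{A5} and \ref{B1}--\ref{B3}. For $(u,v)\in\mathcal B$, system
\eqref{s1}--\eqref{s5} with $\tau=0$ has a unique solution such that
\[
\phi,\sigma\in H^1(H)\cap L^\infty(V),\qquad\mu,w\in L^\infty(V)\cap L^2(W),\qquad
\phi\in I\text{ a.e.}
\]
There are $\tau_0,C>0$ such that this solution, and the viscous solutions with
$\tau\le\tau_0$ and controls $(\Av u,v)$, all satisfy
\begin{equation}\label{unif}
\norm{(\phi,w)}_{H^1(H)\cap L^\infty(V)}+\norm{(\mu,w)}_{L^\infty(V)\cap L^2(W)}
+\norm{f(\phi)}_{L^\infty(H)}+\norm{\sqrt\gamma\,\phi_t}_{L^2(Q)}\le C .
\end{equation}
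If $(u_\tau,v_\tau)\in\mathcal B$ converge weakly to $(u,v)$ in $L^2(Q)^2$ as $\tau\to0$,
then the viscous states $(\phi_\tau,\sigma_\tau)$ with controls $(\Av u_\tau,v_\tau)$
converge to $(\phi,\sigma)$ in $C([0,T];H)^2$.
\end{theorem}

\begin{proof}
In Steps 1--3 we consider viscous solutions with $\tau\le1$ and write $u$ for $\Av u$.
Constants are independent of $\tau$.

\emph{Step 1: energy.} By \ref{B1} and \eqref{K}, for large $\Lambda$ the quantity
$\mathcal E+\Lambda(1+\norm\phi_*^2)$ controls $1+\io\hat f(\phi)+\norm\phi^2+\norm w^2$.
Equation \eqref{e1} gives
\begin{equation}\label{dual}
\norm{\phi_t}_*^2\le C(1+\cD).
\end{equation}
Thus $\Lambda\ddt\norm\phi_*^2\le\frac14\cD+C(1+\norm\phi^2)$, and \eqref{en0} yields
\eqref{en} uniformly in $\tau$.

\emph{Step 2: mass.} We prove \eqref{mass} uniformly for small $\tau$. Only $l<\infty$
needs an argument. Inequality \eqref{Y} now holds with uniform constants. Suppose that
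\[
Y(t_1)=2\eta\le\nu_0,\qquad Y(t_2)=\eta,\qquad Y\le2\eta\ \text{ on }[t_1,t_2].
\]
Put $d=t_2-t_1$ and $Q'=\Omega\times(t_1,t_2)$. By \eqref{Y},
\begin{equation}\label{half}
\eta\le C\int_{Q'}\psi(1+\abs w)+C\int_{Q'}f(\phi)_+ .
\end{equation}
Duhamel's formula for $w+\chi\psi$ gives
\[
w(t)=e^{t\Delta}(w_0+\chi\psi(0))+\int_0^te^{(t-s)\Delta}\big(v-P(w-\mu)\big)\,ds
-\chi\Delta\int_0^te^{(t-s)\Delta}\psi\,ds-\chi\psi(t).
\]
The first two terms are bounded in $L^2(L^\infty)$, by \ref{L3} and \eqref{en}. Split the
last integral at $t_1$ and use \ref{L4}. The part over $(0,t_1)$ is bounded in
$L^\infty(\Omega)$ by $C\log(T/(t-t_1))$, which is bounded in $L^2(t_1,t_2)$. The part
over $(t_1,t)$ has $L^2(Q')$ norm at most $\chi\norm\psi_{L^2(Q')}$. Since
$0<\psi<2l$ and $\nu\le2\eta$,
\begin{equation}\label{half1}
\int_{Q'}\psi(1+\abs w)\le C\eta\sqrt d+C\int_{Q'}\psi^2\le C\eta\sqrt d .
\end{equation}

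Next let $\tilde\phi=\phi-[\phi]=\psi-[\psi]$, and let $\cN$ be the inverse of $-\Delta$
on functions of mean zero. As $[\phi]\le-l/2$, monotonicity gives
\[
\frac l2\io f(\phi)_+\le\big(f(\phi)-f([\phi]),\tilde\phi\big)
=(\mu-\tau\phi_t-\cG\phi+\chi w,\tilde\phi).
\]
With $S=P(w-\mu)-hu$, testing \eqref{e1} by $\cN\tilde\phi$ yields
\[
(\mu,\tilde\phi)=\big(\cN(S-[S]),\tilde\phi\big)-\frac12\ddt\norm{\nabla\cN\tilde\phi}^2 .
\]
The first term on the right is at most $C\norm S\nu$. Furthermore,
\[
\norm{\nabla\cN\tilde\phi}^2\le C\norm{\tilde\phi}_{6/5}^2\le C\nu^{5/3},\qquad
\norm{\tilde\phi}^2\le C\nu,\qquad(\phi_t,\tilde\phi)=\frac12\ddt\norm{\tilde\phi}^2 .
\]
Integrating and using \eqref{half1}, we obtain
$\int_{Q'}f(\phi)_+\le C\eta(\eta^{2/3}+\tau+\sqrt d)$. Hence \eqref{half} implies
\[
1\le C\big(\eta^{2/3}+\tau+\sqrt d\big).
\]
So there are $\eta_0,\tau_0,d_0>0$ such that $d\ge d_0$ whenever $\eta\le\eta_0$ and
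$\tau\le\tau_0$. Let $\eta_1=\min\{\nu(0),\nu_0,\eta_0\}$. If $Y(t)\le2^{-j}\eta_1$, then
$(0,t)$ contains $j$ disjoint intervals of the above kind, so $j\le T/d_0$. This bounds
$Y$, and hence $\nu$, from below.

\emph{Step 3: strong estimates.} Averaging \eqref{e2} over the two sets in \eqref{mass}
and using Poincar\'e's inequality, we get
$\abs{[\mu]}\le C(1+\norm{\nabla\mu}+\tau\norm{\phi_t})$. Therefore
\begin{equation}\label{ctrl}
\norm\mu_V^2+\norm w_V^2+\norm{f(\phi)}^2\le C(1+\cD).
\end{equation}
For fixed $\tau$, \eqref{sep} and \eqref{e3} give $w\in H^1(H)\cap L^2(W)$. Since
$u\in H^1(H)$, equation \eqref{ell} gives $\mu\in H^1(W)$, and then $\phi_t\in H^1(H)$.
At $t=0$, test \eqref{e1} by $\tau\phi_t=\mu-z_0$, where
$z_0=f(\phi_0)+\cG\phi_0-\chi w_0\in V$. This gives $\cD(0)\le C$.

Now test \eqref{e1} by $\mu_t=\tau\phi_{tt}+\gamma\phi_t-K\phi_t-\chi w_t$ and \eqref{e3}
by $w_t$:
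\begin{equation}\label{D}
\frac12\cD'+\io\gamma\phi_t^2+\norm{w_t}^2
=(K\phi_t,\phi_t)+\frac12\io P'\phi_t(w-\mu)^2+(v,w_t)-(hu,\mu_t).
\end{equation}
By \eqref{K}, \eqref{dual}, \eqref{ctrl} and $V\hookrightarrow L^4(\Omega)$, the first
two terms on the right are at most $C\norm{\phi_t}(1+\cD)$. If $M<\infty$, we write
\[
(hu,\mu_t)=b'-(h'u\phi_t+hu_t,\mu),\qquad b=(hu,\mu).
\]
If $M=\infty$, we write instead
\[
(hu,\mu_t)=b'-\tau(h'u\phi_t+hu_t,\phi_t)+(hu,\gamma\phi_t-K\phi_t-\chi w_t),
\qquad b=\tau(hu,\phi_t).
\]
In the second case $\tau\abs{u_t}\le M'$, and $\io\gamma h^2\le C(1+\cD)$ by \ref{B3} and
\eqref{ctrl}. In both cases $\abs b\le C(1+\cD)^{1/2}$. Hence
$\tilde\cD=\frac12\cD+b+C$ is comparable to $1+\cD$ for large $C$, and Young's inequality
gives
\[
\tilde\cD'+\frac12\io\gamma\phi_t^2+\frac12\norm{w_t}^2\le C(1+\cD)\tilde\cD+k_0 .
\]
Here $k_0=\norm{u_t}^2$ if $M<\infty$, and $k_0=0$ otherwise. By \eqref{en} and Gronwall's
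lemma, $\cD$ is bounded, and $\sqrt\gamma\phi_t$ and $w_t$ are bounded in $L^2(Q)$.
Equations \eqref{e1} and \eqref{e3} then bound $\mu$ and $w$ in $L^2(W)$.

Finally, \eqref{e2} is an ordinary differential equation in $t$ whose initial value and
forcing belong to $V$. It can thus be differentiated in $x$:
\[
\tau\nabla\phi_t+\gamma\nabla\phi=\nabla(\mu+\chi w+K\phi)-B\phi\nabla a .
\]
It follows that $\tau\ddt\norm{\nabla\phi}^2+c_*\norm{\nabla\phi}^2\le C$. This completes
\eqref{unif} for $\tau>0$.

\emph{Step 4: the limit.} Along a subsequence, $\phi_\tau$ and $w_\tau$ converge in
$C([0,T];H)$ and almost everywhere, and $\mu_\tau$ converges weakly in $L^2(W)$. Also
$\tau\partial_t\phi_\tau\to0$ and $\Av u_\tau\rightharpoonup u$ in $L^2(Q)$. The bound on
$f(\phi_\tau)$ and Fatou's lemma show that $\phi\in I$ a.e., and then
$f(\phi_\tau)\rightharpoonup f(\phi)$. So we can pass to the limit in
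\eqref{e1}--\eqref{e3}. Estimate \eqref{unif} persists by lower semicontinuity; for its
last term, first replace $\gamma$ by $\min\{\gamma,j\}$ and then let $j\to\infty$.
Convergence of the whole family follows from uniqueness.

\emph{Step 5: uniqueness.} Take two solutions with the same data, and let $\phi,\mu,\sigma,w$
denote their differences. By \eqref{e2}, $f(\phi_i)\in L^\infty(V)$. By Chebyshev's
inequality there is $\theta\in C^1_c(I)$ with
\begin{equation}\label{theta}
0\le\theta\le1,\qquad\io\theta(\phi_1(t))\ge\abs\Omega/2\quad\text{for all }t .
\end{equation}
Define $\mathcal L(t):V^2\to(V^*)^2$ by
\[
\mathcal L(p,r)=\big(-\Delta p+P(\phi_1)(p-r)+\theta(\phi_1)p,\;
-\Delta r-P(\phi_1)(p-r)+r\big).
\]
It is symmetric, uniformly coercive by \eqref{theta}, and of class $H^1$ in time. The pair
$U=(\phi,\sigma)$ solves $U_t+\mathcal L(\mu,w)=G$, where
\[
G=\big(R-(h(\phi_1)-h(\phi_2))u+\theta(\phi_1)\mu,\;w-R\big),\qquad
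R=(P(\phi_1)-P(\phi_2))(w_2-\mu_2).
\]
We have
\[
\theta(\phi_1)\abs{f(\phi_1)-f(\phi_2)}\le C(1+\abs{f(\phi_2)})\abs\phi .
\]
Indeed, if $\phi_1\in\operatorname{supp}\theta$, then either $\phi_2$ lies in a fixed
compact neighbourhood of this support, where $f$ is Lipschitz, or $\abs\phi$ is bounded
below. Since $w_2,\mu_2,f(\phi_2)\in L^\infty(L^3)$, it follows that
$\norm G_{6/5}\le C(\norm\phi+\norm w)$.

Let $\zeta=(\zeta_1,\zeta_2)=\mathcal L^{-1}U$ and $E=(U,\zeta)$. Then $E$ is comparable to
$\norm U_*^2$ and to $\norm\zeta_V^2$, and
\[
\frac12E'+(\mu,\phi)+(w,\sigma)=(G,\zeta)
-\frac12\io\partial_t\phi_1\big(P'(\phi_1)(\zeta_1-\zeta_2)^2+\theta'(\phi_1)\zeta_1^2\big).
\]
By \ref{B1}, $(\mu,\phi)+(w,\sigma)\ge c_*\norm\phi^2+\norm w^2-(K\phi,\phi)$. Using
\eqref{K}, we conclude that $E'\le C(1+\norm{\partial_t\phi_1})E$. Hence $E=0$.
\end{proof}

\section{Optimal control problem}\label{sec:oc}

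Throughout this section we assume \ref{A1}--\ref{A5}, together with \ref{B1}--\ref{B3} if
$\tau=0$, and the following.
\begin{enumerate}[label=\textbf{C\arabic*.},ref=\textbf{C\arabic*}]
\item\label{C1} The weights in $\mathcal J$ are non-negative, $\phi_Q,\sigma_Q\in L^2(Q)$
and $\phi_\Omega,\sigma_\Omega\in H$. If $\tau=0$, then $\phi_\Omega,\sigma_\Omega\in V$.
\item\label{C2} $u_{\min},u_{\max},v_{\min},v_{\max}\in L^\infty(Q)$, $u_{\min}\ge0$, and
$\Uad\times\Vad$ is non-empty.
\end{enumerate}
The admissible set is convex and weakly compact in $L^2(Q)^2$, and its elements satisfy
\ref{A6} with a common $M'$.

\begin{theorem}\label{thm:ex}
For every $\tau\ge0$, problem \emph{(CP)} has a solution.
\end{theorem}

\begin{proof}
Take a weakly convergent minimising sequence $(u_j,v_j)$. If $\tau=0$, we pass to the
limit in the states as in Step 4 above.

Let $\tau>0$. By \eqref{sep}, \ref{L2} and \ref{L3}, the functions $\mu_j(t)$ are
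uniformly H\"older continuous in $x$. So are the bounded functions $w_j(t)$ for
$t\ge\eps$. The functions $K\phi_j(t)$ are equicontinuous. Subtracting \eqref{e2} at two
points of $\overline\Omega$ and applying Gronwall's lemma, we see that the $\phi_j$ are
equicontinuous in $x$. They are uniformly Lipschitz in $t$. Thus a subsequence converges
uniformly to some $\phi\in\mathcal O$. The solution operator of \eqref{ell}--\eqref{par}
is affine in the controls and norm-continuous in $\phi$. Hence $\mu_j$ and $w_j-w^\flat$
converge weakly in the spaces \eqref{class}, and the limit solves \eqref{fix}.

In both cases we conclude by weak lower semicontinuity of $\mathcal J$.
\end{proof}

\subsection{Linearised system and differentiability of the control-to-state operator}

For an increment $(\hat u,\hat v)$, the linearised system for the variations
$(\xi,\eta,\omega)$ of $(\phi,\mu,w)$ is
\begin{align}
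\xi_t-\dv(m\nabla\eta+m'\xi\nabla\mu)&=P(\omega-\eta)+P'(w-\mu)\xi-h'u\xi-h\hat u,\label{l1}\\
\eta&=\tau\xi_t+\gamma\xi-K\xi-\chi\omega,\label{l2}\\
\rho_t-\dv(n\nabla\omega+n'\xi\nabla w)&=-P(\omega-\eta)-P'(w-\mu)\xi+\hat v,\label{l3}
\end{align}
with $\xi(0)=\omega(0)=0$. Here $\rho=\omega+\chi\xi$ is the variation of $\sigma$.

\begin{theorem}\label{thm:diff}
Let $\tau>0$. The map $(u,v)\mapsto(\phi,\mu,w-w^\flat)$ is continuously Fr\'echet
differentiable from an open neighbourhood of $\Uad\times\Vad$ in $L^6(Q)^2$ into
$W^{1,6}(\cC)\times L^6(W^{1,6})\times\WW$. Its derivative solves \eqref{l1}--\eqref{l3}.
\end{theorem}

\begin{proof}
The map $\mathcal K$ in \eqref{fix} is $C^1$ and causal. If $\xi$ vanishes on $[0,t_0]$,
then
\[
\norm{D_\phi\mathcal K\,\xi}_{C([0,t_0+\eps];\cC)}\le C\eps^{5/6}\norm\xi_{C([0,t_0+\eps];\cC)},
\]
with $C$ independent of $t_0$. Solving on successive intervals, we see that
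$\mathrm{Id}-D_\phi\mathcal K$ is invertible on $C(\overline Q)$. By the implicit function
theorem, $\phi\in C(\overline Q)$ is a $C^1$ function of $(u,v)$. So are $\mu$,
$w-w^\flat$ and $\phi_t=\Phi$, by Step 1 of the proof of Theorem \ref{thm:visc}.
Differentiating \eqref{e1}--\eqref{e3} gives \eqref{l1}--\eqref{l3}.
\end{proof}

\subsection{Adjoint system}

Given controls and their state, put
\begin{gather*}
g_1=\alpha_Q(\phi-\phi_Q),\qquad g_2=\beta_Q(\sigma-\sigma_Q),\\
p_T=\alpha_\Omega(\phi(T)-\phi_\Omega),\qquad r_T=\beta_\Omega(\sigma(T)-\sigma_\Omega),\\
\Gamma=m'\nabla\mu\cdot\nabla p+n'\nabla w\cdot\nabla r-P'(w-\mu)(p-r)+h'up .
\end{gather*}
The adjoint system for $(p,q,r)$, with the auxiliary variable $\tilde q$, is
\begin{gather}
(p+\tau q)_t=\cR:=(\gamma+\chi^2)q-Kq-\chi\tilde q+\Gamma-g_1,\label{a1}\\
q=-\dv(m\nabla p)+P(p-r),\qquad\tilde q=-\dv(n\nabla r)-P(p-r),\label{a2}\\
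r_t=\tilde q-\chi q-g_2,\label{a3}\\
(p+\tau q)(T)=p_T,\qquad r(T)=r_T.\label{a4}
\end{gather}
For $m=n=1$ and $\tau>0$, this is the adjoint system of \cite{F1}.

\begin{theorem}\label{thm:adj}
Let $\tau>0$. System \eqref{a1}--\eqref{a4} has a unique solution with
\[
p\in C([0,T];V),\qquad r\in H^1(V^*)\cap L^2(V),\qquad
\Xi:=p+\tau q+\chi r\in W^{1,3/2}(L^{3/2}).
\]
If $m=n=1$ and $r_T\in V$, then $p\in H^1(W)$, $q\in H^1(H)$ and $r\in H^1(H)\cap L^2(W)$.
\end{theorem}

\begin{proof}
In view of \eqref{a3}, equation \eqref{a1} and its final condition are equivalent to
\begin{equation}\label{Xi}
\Xi_t=\gamma q-Kq+\Gamma-g_1-\chi g_2,\qquad\Xi(T)=p_T+\chi r_T .
\end{equation}
Given $\Xi\in C([0,T];L^{3/2})\subset C([0,T];V^*)$, the relations
\begin{equation}\label{pq}
(1+\tau P)p-\tau\dv(m\nabla p)=\Xi-\chi r+\tau Pr,\qquad\tau q=\Xi-\chi r-p
\end{equation}
express $p$ and $q$ in terms of $\Xi$ and $r$. Then \eqref{a3} is a backward parabolic
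equation for $r$, with a lower-order term bounded on $H$ and a source in $L^2(V^*)$. It
has a unique solution in $H^1(V^*)\cap L^2(V)$.

Since $\nabla\mu$ and $n'\nabla w$ lie in $L^6(Q)$, the right-hand side of \eqref{Xi} is
a bounded affine function of $\Xi$ with values in $L^{3/2}(Q)$. Its restriction to $(t,T)$
depends only on that of $\Xi$. So the integrated form of \eqref{Xi} is a contraction, with
constant $C\eps^{1/3}$, on successive intervals of length $\eps$.

If $m=n=1$, the same argument works in $C([0,T];H)$ and gives $\Xi\in H^1(H)$. The
remaining regularity follows from \eqref{a3} and \eqref{pq}.
\end{proof}

\begin{lemma}\label{lem:adj}
Assume the hypotheses for $\tau=0$. The adjoint variables of the viscous states in
Theorem \ref{thm:zero} satisfy, uniformly for $0<\tau\le\tau_0$,
\begin{equation}\label{adjunif}
\norm{(p,r)}_{L^\infty(V)\cap L^2(W)}+\norm r_{H^1(H)}+\norm{\sqrt\gamma\,q}_{L^2(Q)}
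+\sqrt\tau\,\norm q_{L^\infty(H)}\le C .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{unif}, one function $\theta\in C_c^1(I)$ satisfies \eqref{theta} for all these
states. Write $\theta$ for $\theta(\phi)$, and set $y=p+\tau q$ and
\[
Z=\norm{\nabla p}^2+\norm r_V^2+\io P(p-r)^2+\io\theta y^2+\tau\norm q^2 .
\]
As $\io\theta p^2\le2\io\theta y^2+2\tau^2\norm q^2$, Poincar\'e's inequality,
\eqref{a2} and \eqref{unif} give
\begin{equation}\label{Zc}
\norm p_V^2+\norm r_V^2+\norm y^2+\norm q_*^2+\norm\Gamma^2\le CZ .
\end{equation}
Test \eqref{a1} by $q+\theta y$ and \eqref{a3} by $\tilde q+r$. Using \eqref{a2}, we obtain
\begin{align*}
-\frac12Z'+\io\gamma q^2+\norm{\tilde q-\chi q}^2
&=(Kq,q)-\frac12\io\phi_t\big(P'(p-r)^2+\theta'y^2\big)\\
&\quad+(g_1-\Gamma,q+\theta y)+(g_2,\tilde q+r)\\
&\quad-\big((\gamma+\chi^2)q-Kq-\chi\tilde q,\theta y\big)-(\tilde q-\chi q,r).
\end{align*}
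The dissipation on the left controls $\norm q^2+\norm{\tilde q}^2$. On the right,
$\gamma$ appears only in the bounded product $\gamma\theta$. By \eqref{K} and \eqref{Zc},
the terms without $\phi_t$ are therefore at most
\[
\eps(\norm q^2+\norm{\tilde q}^2)+C_\eps(Z+\norm{g_1}^2+\norm{g_2}^2).
\]
The integral containing $\phi_t$ is bounded by
\[
C\norm{\phi_t}\big(\norm p_4^2+\norm r_4^2\big)+\norm{\tau\theta'\phi_t}_\infty\,\tau\norm q^2 .
\]
Where $\theta'(\phi)\neq0$, both $\phi$ and $f(\phi)$ are bounded. Moreover
$\norm{K\phi}_\infty\le C\norm\phi_3$, since $J\in W^{1,1}_{\rm loc}\subset L^{3/2}_{\rm loc}$.
So \eqref{e2} gives $\norm{\tau\theta'\phi_t}_\infty\le C(1+\norm\mu_W+\norm w_W)$.
Altogether,
\begin{equation}\label{Zg}
-Z'+\io\gamma q^2+\norm{\tilde q-\chi q}^2
\le C\big(1+\norm{\phi_t}+\norm\mu_W+\norm w_W\big)Z+C(\norm{g_1}^2+\norm{g_2}^2).
\end{equation}
To bound $Z(T)$, test the first equation in \eqref{a2} by $\tau q=y-p$ at time $T$:
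\[
\tau\norm q^2+\norm{\nabla p}^2+\io P(p-r)^2=(\nabla p,\nabla p_T)+\io P(p-r)(p_T-r_T).
\]
Thus $Z(T)\le C(\norm{p_T}_V^2+\norm{r_T}_V^2)\le C$. Gronwall's lemma, followed by
comparison in \eqref{a2} and \eqref{a3}, proves \eqref{adjunif}.
\end{proof}

When $\tau=0$, the product $\gamma q$ is not known to be integrable for a general
potential. We therefore localise \eqref{a1} in the values of $\phi$.

\begin{definition}\label{def:adj}
Let $\tau=0$. An \emph{adjoint state} is a triple $(p,q,r)$ with
\[
p,r\in L^\infty(V)\cap L^2(W),\qquad r\in H^1(H),\qquad\sqrt\gamma\,q\in L^2(Q),
\]
which satisfies \eqref{a2}, \eqref{a3} and $r(T)=r_T$, and has the following property. For
every $\vartheta\in C^1_c(I)$, the function $\vartheta(\phi)p$ belongs to $H^1(L^{3/2})$ and
\begin{equation}\label{ren}
\partial_t\big(\vartheta(\phi)p\big)=\vartheta'(\phi)\phi_t\,p+\vartheta(\phi)\cR,\qquad
\big(\vartheta(\phi)p\big)(T)=\vartheta(\phi(T))p_T .
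\end{equation}
\end{definition}

\begin{proposition}\label{prop:usual}
Let $\tau=0$. If $F''(\phi)\in L^1(L^{3/2})$, then every adjoint state has
$p\in W^{1,1}(L^1)$ and satisfies \eqref{a1}--\eqref{a4} almost everywhere. This applies
if $F''\le C(1+\abs{F'}^4)$, and also if $N=2$ and $F=F_{\log}$. If $F''(\phi)$ is
bounded, there is at most one adjoint state.
\end{proposition}

\begin{proof}
The assumption gives $\sqrt\gamma\,p\in L^2(Q)$ and $\cR\in L^1(Q)$. In \eqref{ren} take
$\vartheta_j=\zeta(f/j)$, where $\zeta\in C_c^1(\R)$ equals $1$ near $0$. Since
$f'(\phi)\le C\gamma$,
\[
\int_Q\abs{\vartheta_j'(\phi)\phi_tp}\le\frac Cj
\norm{\sqrt\gamma\,\phi_t}_{L^2(Q)}\norm{\sqrt\gamma\,p}_{L^2(Q)}\to0 .
\]
By \eqref{unif}, $\phi(t)\in I$ a.e.\ for every $t$. So the integrated form of
\eqref{ren} yields $p(t)=p_T-\int_t^T\cR$. The two examples follow from
$f(\phi)\in L^\infty(V)$. For the first we use $V\hookrightarrow L^6(\Omega)$. For the
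second we use $F_{\log}''\le Ce^{C\abs f}$ and Trudinger's inequality.

If $F''(\phi)$ is bounded, then $p\in H^1(H)$. The derivation of \eqref{Zg} then applies
with $\tau=0$ to the difference of two adjoint states, which must vanish.
\end{proof}

\subsection{First-order necessary conditions}

\begin{theorem}\label{thm:main}
Let $\tau\ge0$. Assume \ref{A1}--\ref{A5} and \ref{C1}--\ref{C2}, and also
\ref{B1}--\ref{B3} if $\tau=0$. Let $(\bar u,\bar v)$ be a local minimiser of \emph{(CP)}
in the topology of $L^2(Q)^2$, with state $(\bar\phi,\bar\mu,\bar\sigma)$. Then there is
an associated adjoint state $(p,q,r)$ such that
\begin{equation}\label{vi}
\int_Q\big(\alpha_u\bar u-h(\bar\phi)p\big)(u-\bar u)+\int_Q(\beta_v\bar v+r)(v-\bar v)\ge0
\qquad\text{for all }(u,v)\in\Uad\times\Vad .
\end{equation}
For $\tau>0$ it is the unique solution given by Theorem \ref{thm:adj}. For $\tau=0$ it is
understood as in Definition \ref{def:adj}. In particular, almost everywhere in $Q$,
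\begin{alignat*}{2}
\bar u&=\min\big\{u_{\max},\max\{u_{\min},h(\bar\phi)p/\alpha_u\}\big\}
&\quad&\text{if }M=\infty\text{ and }\alpha_u>0,\\
\bar v&=\min\big\{v_{\max},\max\{v_{\min},-r/\beta_v\}\big\}&&\text{if }\beta_v>0 .
\end{alignat*}
\end{theorem}

\begin{proof}
\emph{Step 1: the case $\tau>0$.} Test \eqref{l1} by $p$, \eqref{l2} by $q$ and \eqref{l3}
by $r$. By \eqref{a2} and the symmetry of $K$,
\[
(\Xi,\xi_t)+(\omega_t,r)=-(\gamma q-Kq+\Gamma,\xi)-(\tilde q-\chi q,\omega)
-(h\hat u,p)+(\hat v,r).
\]
Add \eqref{Xi} tested by $\xi$ and \eqref{a3} tested by $\omega$, and integrate in time.
This gives
\begin{equation}\label{grad}
(p_T,\xi(T))+(r_T,\rho(T))+\int_Q(g_1\xi+g_2\rho)=\int_Q(-hp\,\hat u+r\hat v).
\end{equation}
By Theorem \ref{thm:diff}, the left-hand side is the derivative of the tracking terms of
$\mathcal J$. Convexity of the admissible set now yields \eqref{vi}. Note that Theorems
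\ref{thm:diff} and \ref{thm:adj}, and hence \eqref{grad}, hold at any controls
satisfying \ref{A6}.

\emph{Step 2: approximating problems for $\tau=0$.} Let $j_0$ be the reduced cost of the
non-viscous problem. Choose a closed $L^2$ ball around $(\bar u,\bar v)$ such that
$(\bar u,\bar v)$ minimises $j_0$ on the intersection $\mathcal S$ of this ball with
$\Uad\times\Vad$. For $\tau>0$ put $j_\tau(u,v)=\mathcal J(\phi,\sigma,u,v)$, where
$(\phi,\sigma)$ is the viscous state with controls $(\Av u,v)$. By the proof of Theorem
\ref{thm:ex}, the functional
\[
j_\tau(u,v)+\tfrac12\norm{(u-\bar u,v-\bar v)}_{L^2(Q)^2}^2
\]
has a minimiser $(u_\tau,v_\tau)$ on $\mathcal S$. Along a sequence $\tau\to0$, these
minimisers converge weakly to some $(u_*,v_*)\in\mathcal S$. Theorem \ref{thm:zero} gives
\[
j_0(u_*,v_*)+\tfrac12\limsup\norm{(u_\tau-\bar u,v_\tau-\bar v)}_{L^2(Q)^2}^2
\le\lim j_\tau(\bar u,\bar v)=j_0(\bar u,\bar v)\le j_0(u_*,v_*).
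\]
Hence $(u_\tau,v_\tau)\to(\bar u,\bar v)$ strongly, and the states converge to
$(\bar\phi,\bar\mu,\bar\sigma)$ as in the proof of that theorem. For small $\tau$ the ball
constraint is inactive. By \eqref{grad}, every $(u,v)\in\Uad\times\Vad$ then satisfies
\begin{equation}\label{vit}
\begin{split}
&\int_Q\Big((\alpha_uu_\tau+u_\tau-\bar u)(u-u_\tau)-h(\phi_\tau)p_\tau\,\Av(u-u_\tau)\Big)\\
&\qquad+\int_Q(\beta_vv_\tau+v_\tau-\bar v+r_\tau)(v-v_\tau)\ge0 .
\end{split}
\end{equation}

\emph{Step 3: the limit.} By Lemma \ref{lem:adj}, a subsequence of
$(p_\tau,q_\tau,r_\tau)$ converges weakly to a triple $(p,q,r)$ with the regularity of
Definition \ref{def:adj}. The bound on $\sqrt\gamma\,q$ follows by truncating $\gamma$, as
before. Also $r_\tau\to r$ in $C([0,T];H)$. Passing to the limit gives \eqref{a2},
\eqref{a3} and $r(T)=r_T$, and \eqref{vit} gives \eqref{vi}.

It remains to prove \eqref{ren}. Fix $\vartheta\in C_c^1(I)$, and put
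$y_\tau=p_\tau+\tau q_\tau$ and $X_\tau=\vartheta(\phi_\tau)y_\tau$. Then
\begin{equation}\label{Xt}
\partial_tX_\tau=\vartheta'(\phi_\tau)\,\partial_t\phi_\tau\,y_\tau+\vartheta(\phi_\tau)\cR_\tau .
\end{equation}
As $\vartheta(\phi_\tau)\gamma_\tau$ is bounded, \eqref{unif} and \eqref{adjunif} bound
the right-hand side in $L^2(L^1)$. Moreover, $\vartheta(\phi_\tau)p_\tau$ is bounded in
$L^\infty(W^{1,3/2})$, and it differs from $X_\tau$ by $O(\sqrt\tau)$ in $L^\infty(H)$. By
the Arzel\`a--Ascoli theorem, the sequence $X_\tau$ is relatively compact in
$C([0,T];L^1)$. So it converges there to its weak limit $\vartheta(\bar\phi)p$. This gives
the final condition in \eqref{ren}.

Since $\vartheta$ is arbitrary and $\phi_\tau\to\bar\phi\in I$ a.e., it also follows that
$p_\tau\to p$ in measure. The bound in $L^6(Q)$ then shows that $p_\tau$ and $y_\tau$
converge to $p$ in $L^2(Q)$. Every term on the right of \eqref{Xt} is now the product of a
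strongly and a weakly convergent sequence in $L^2(Q)$. In the limit we obtain
\eqref{ren}, whose right-hand side belongs to $L^2(L^{3/2})$.

For box constraints, \eqref{vi} localises to almost every point of $Q$. This gives the two
projection formulas.
\end{proof}

\begin{remark}\label{rem:open}
Two questions remain open for $\tau=0$. The first is whether $\phi$ is strictly separated,
or bounded if $l=\infty$, when $\chi>0$. Without this, we claim neither differentiability
of the control-to-state operator nor uniqueness of the adjoint state. The second is
whether \ref{B3} can be dropped, for instance when $F=F_{\log}$, $h(1)>0$ and $M=\infty$.
This hypothesis is used only to estimate the last term of \eqref{D}.
\end{remark}

\end{document}
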